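# Minimax Estimation of the Spectrum of Nonparametric Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a nonparametric geometric graph, two vertices are joined with a probability that is an unknown function of the distance between their hidden positions. For an $s$-smooth function and a latent sphere of dimension $m\ge2$, De Castro, Lacour and Pham Ngoc estimated the spectrum of the graphon with squared error $(n/\log n)^{-2s/(2s+m)}$, and left optimality open. We show that their rate is never optimal and that the minimax exponent does not involve the dimension. For every $s>0$, the minimax risk is $n^{-1}+n^{-4s/(2s+1)}$ up to logarithmic factors. For $s\ge m/2$, it is exactly of order $\log n/n$. A single estimator attains both upper bounds without knowing $s$. The results hold on every compact symmetric space of rank one and dimension at least two, with no assumption on spectral gaps or on the signs of the eigenvalues.

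## 1. Introduction

Latent space models explain the edges of a network by unobserved positions attached to its vertices. Much of their statistical theory concerns the matrix of edge probabilities. Its minimax rates over block models and Hölder graphons were found by Gao, Lu and Zhou (2015) and by Klopp, Tsybakov and Verzelen (2017), using least squares. Spectral thresholding was analysed by Xu (2017), and Chen and Lei (2024) proved it nearly optimal over classes defined by eigenvalue decay alone. Passing from this matrix to the graphon itself generally costs an additional error, called *agnostic* by Klopp et al. (2017), because only $n$ latent points are sampled.

De Castro, Lacour and Pham Ngoc (2017) considered graphons $W(x,y)=p(\langle x,y\rangle)$ on the sphere $\mathbb S^m$, and their analogues on projective spaces. The function $p$ is called the *envelope*. When $p$ has Sobolev regularity $s$, their adaptive estimator of the spectrum $\lambda(p)$ of $W$ satisfies
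$$
\mathbb E\,\delta_2^2(\widehat\lambda,\lambda(p))\le C\Big(\frac n{\log n}\Big)^{-\frac{2s}{2s+m}},\tag{1}
$$
where $\delta_2$ is the $\ell_2$ distance up to rearrangement. (Our $m$ is their $\mathbf d-1$.) Later work bounded individual eigenvalues of the noiseless kernel matrix (Araya Valdivia, 2018), recovered latent distances under a gap condition (Araya Valdivia and De Castro, 2019), and studied detection in growing dimension (Mao, Wu and Xu, 2026). To our knowledge, the exponent in (1) has not been improved.

### 1.1 A Question about the Latent Dimension

The rate (1) is that of regression in dimension $m$ with $n$ observations. However, $p$ is a function of one variable, and about $n^2/2$ pairs are observed. De Castro et al. did not address optimality. The survey of Duchemin and De Castro (2022, Section 4.5) lists the optimal rate as an open problem, and asks whether the latent dimension appears in it.

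### 1.2 Main results

Let $\mathcal R_n(s)$ be the minimax risk for the loss $\delta_2^2$ over a Sobolev ball of envelopes, and put
$$
\psi_n(s)=\frac{\log n}n+n^{-\frac{4s}{2s+1}}.
$$
We prove that, for all $m\ge2$ and $s>0$,
$$
c\Big(\frac{\log n}n+\frac{n^{-4s/(2s+1)}}{\log^2n}\Big)\le\mathcal R_n(s)\le C\,\psi_n(s)\log^{11}n,\tag{2}
$$
and that
$$
\mathcal R_n(s)\asymp\frac{\log n}n\qquad\text{when } s\ge m/2.\tag{3}
$$
See Theorems 5, 6 and 7. The minimax exponent is thus $\min\{1,4s/(2s+1)\}$, which always exceeds the exponent in (1). On $\mathbb S^2$ with $s=1$, for instance, $(\log n/n)^{1/2}$ is replaced by the optimal $\log n/n$.

The main difficulty lies in the range $s<m/2$. There the relevant frequencies carry far more than $n$ eigenvalues, so the spectrum of an $n\times n$ matrix is not an adequate summary. We show instead that two envelopes which produce close matrices on two well-spread configurations must have close spectra (Theorem 4).

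Two limitations should be stated. For $s<m/2$ we do not determine the power of the logarithm. Also, our estimator is an exhaustive search; Appendix B gives evidence that no fast procedure matches it.

### 1.3 Outline

Section 2 sharpens the comparison between the spectrum of a graphon and that of its sampled matrix. Section 3 constructs the estimator on the sphere and states the upper and lower bounds. Section 4 covers the other spaces of rank one. Appendix A contains the proofs.

Throughout, $n$ is large enough, and $c,C$ denote positive constants that depend at most on the latent space and on the parameters $s,M$ of the Sobolev ball.

## 2. Spectra of Sampled Graphons

### 2.1 The Matrix of Probabilities and the $\delta_2$-metric

Let $(S,\sigma)$ be a probability space and let $W:S^2\to[0,1]$ be symmetric. Draw $X_1,\dots,X_n$ independently from $\sigma$. Given these points, the entries $A_{ij}$, $i<j$, of the adjacency matrix are independent Bernoulli variables with means $W(X_i,X_j)$. Only $A$ is observed. We write
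$$
T_n=\frac1n\big(W(X_i,X_j)\mathbf 1_{i\ne j}\big)_{i,j\le n}.
$$
The integral operator of $W$ on $L^2(\sigma)$ has eigenvalues $\lambda(W)=(\lambda_k)_{k\ge1}$, listed in any order, and orthonormal eigenfunctions $\phi_k$.

For square-summable sequences padded with infinitely many zeros, $\delta_2$ is the infimum of the $\ell_2$ distance over all matchings of their entries. The Hoffman–Wielandt inequality (see Bhatia and Elsner, 1994) states that self-adjoint Hilbert–Schmidt operators on a common space satisfy
$$
\delta_2(\lambda(T),\lambda(T'))\le\|T-T'\|_F,\tag{4}
$$
where $\|\cdot\|_F$ is the Hilbert–Schmidt norm.

### 2.2 A Weighted Error Bound

**Theorem 1.** *Put $\nu(k)=\|\sum_{i\le k}\phi_i^2\|_\infty$ and $W_N=\sum_{k\le N}\lambda_k\phi_k\otimes\phi_k$. There are universal constants $c_0,C$ such that, if $\nu(N)\le c_0n/\log n$, then*
$$
\mathbb E\,\delta_2^2(\lambda(T_n),\lambda(W))\le C\sum_{k>N}\lambda_k^2+\frac Cn\Big(1+\sum_{k\le N}\nu(k)\lambda_k^2+\int W_N(x,x)^2d\sigma(x)\Big).
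$$

The proof is in Appendix A.1. It follows the truncation scheme of Koltchinskii and Giné (2000) and De Castro et al. (2017). The gain is that $\lambda_k^2$ carries the weight $\nu(k)$ rather than $\nu(N)$.

## 3. The Sphere Example: Minimax Rates

### 3.1 Harmonic Analysis and Sobolev Classes

Let $S=\mathbb S^m$, $m\ge2$, with uniform probability $\sigma$ and geodesic distance $\gamma$. For a function $p$ on $[-1,1]$, write $p(x,y)=p(\cos\gamma(x,y))$, and let $\|p\|$ be its norm in $L^2(\sigma\otimes\sigma)$. For functions on $S$, $\|\cdot\|$ is the norm of $L^2(\sigma)$. We use only the following classical facts.

**(H1)** The isometries act transitively and preserve $\sigma$. For $0<\delta\le1$, the space splits into at most $C\delta^{-m}$ Borel cells of diameter at most $\delta$.

**(H2)** The distance $\gamma(X_1,X_2)$ has density $\omega(\theta)\propto\sin^{m-1}(\theta/2)\cos^b(\theta/2)$ on $[0,\pi]$, for an integer $0\le b\le m-1$. On the sphere, $b=m-1$.

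**(H3)** Let $Z_\ell$ be the orthonormal polynomials of the law of $\cos\gamma(X_1,X_2)$. There is an orthonormal basis $(Y_{\ell j})_{\ell\ge0,\,j\le d_\ell}$ of $L^2(\sigma)$ such that
$$
\sum_{j\le d_\ell}Y_{\ell j}(x)Y_{\ell j}(y)=\sqrt{d_\ell}\,Z_\ell(x,y),\qquad d_\ell\asymp(1+\ell)^{m-1}.
$$
Moreover, $|Z_\ell|\le Z_\ell(1)=\sqrt{d_\ell}$ and $Z_\ell(\cos\theta)^2\omega(\theta)\le C$.

See Dai and Xu (2013) and, for the last inequality, Nevai, Erdélyi and Magnus (1994). By (H1), balls of radius $\delta$ have measure at least $c\delta^m$, the law of $\gamma(y,X_1)$ does not depend on $y$, and the distances $\gamma(X_i,X_j)$, $i<j$, are pairwise independent.

If $p=\sum_\ell\sqrt{d_\ell}\,p_\ell Z_\ell$, its spectrum $\lambda(p)$ consists of the numbers $p_\ell$, each repeated $d_\ell$ times. For $s>0$ and $M\ge1$, set
$$
\mathcal P_s(M)=\Big\{p:[-1,1]\to[0,1]\ :\ \sum_\ell(1+\ell)^{2s}d_\ell p_\ell^2\le M^2\Big\},
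$$
$$
\mathcal R_n(s)=\inf_{\widehat\lambda}\sup_{p\in\mathcal P_s(M)}\mathbb E\,\delta_2^2(\widehat\lambda,\lambda(p)).
$$
This Sobolev norm is equivalent to that of De Castro et al. (2017).

**Corollary 2.** *If $s\ge m/2$ and $p\in\mathcal P_s(M)$, then $\mathbb E\,\delta_2^2(\lambda(T_n),\lambda(p))\le C\log n/n$.*

This is also proved in Appendix A.1.

### 3.2 Candidate Envelopes and Regular Configurations

In Sections 3.2–3.4 the graph has $2n$ vertices. Discarding one vertex and renaming the sample size affects only the constants. Let $A$ and $X$ refer to the first $n$ vertices, and $\tilde A$ and $\tilde X$ to the other $n$. The two subgraphs are independent.

Fix a grid $\mathcal G\subset S$ with $|\mathcal G|\le n^C$ and a measurable rounding map $y\mapsto\bar y\in\mathcal G$ with $\gamma(y,\bar y)\le n^{-2m-4}$. Let $J=\lfloor\log_2n\rfloor$. We define nested lists of envelopes, starting from $\mathcal L_0=\{1/2\}$. For $1\le j\le J$ and $k=2^j$, the list $\mathcal L_j$ consists of $\mathcal L_{j-1}$ and the following functions, clipped to $[0,1]$:

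(a) $\sum_{\ell\le k}c_\ell Z_\ell$, for all $c_\ell\in n^{-1}\mathbb Z\cap[-1,1]$;

(b) $\sum_{\ell\le R}\Big[\binom k2^{-1}\sum_{i<i'\le k}\tilde A_{ii'}Z_\ell(z_i,z_{i'})\Big]Z_\ell$, for all $R\le k^2$ and $z\in\mathcal G^k$.

Item (b) contains the projection estimator for every possible guess of $k$ latent positions. It gives access to $k^2$ coefficients at the entropy cost of only $k$ points.

By Bernstein's inequality for trigonometric polynomials, $\theta\mapsto Z_\ell(\cos\theta)$ is $\ell\sqrt{d_\ell}$-Lipschitz. Hence
$$
\log|\mathcal L_j|\le C2^j\log n,\qquad \theta\mapsto q(\cos\theta)\text{ is }Cn^{2m+2}\text{-Lipschitz for all }q\in\mathcal L_J.\tag{5}
$$
In particular, rounding the arguments changes $q(y,z)$ by at most $Cn^{-2}$.

For $q\in\mathcal L_J$, let $q^{(j)}$ be a closest element of $\mathcal L_j$, and define
$$
\operatorname{pen}(q)=\frac1n\sum_{j=0}^J2^j\|q-q^{(j)}\|^2,\qquad\rho_q(y,z)=\|q(y,\cdot)-q(z,\cdot)\|.
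$$
Here $\rho_q$ is the $L^2$ version of the neighbourhood distance of graphon theory (Lovász, 2012). For $p,q\in\mathcal L_J$ and a probability measure $\mu$ on $S^2$, put
$$
D^{p,q}_\mu(y,y')=\Big(\int\big(p(y,z)-q(y',z')\big)^2d\mu(z,z')\Big)^{1/2},\qquad F^{p,q}_\mu(y)=\min_{y'\in S}D^{p,q}_\mu(y,y').
$$
Thus $F_\mu^{p,q}(y)$ measures how well a row of $p$ can be imitated by a row of $q$ when the columns are matched by $\mu$. Fix a large constant $\kappa$, depending only on $S$, and set $\eta=\sqrt{\kappa\log n/n}$.

**Definition.** A configuration $x\in S^n$, with empirical measure $\sigma_x$, is *regular for* $p\in\mathcal L_J$ if the following two conditions hold.

**(R1)** For all $y,z\in S$ and $0\le j\le J$,
$$
\Big|\|p(y,\cdot)-p(z,\cdot)\|_{L^2(\sigma_x)}-\rho_p(y,z)\Big|\le\eta,\qquad\|(p-p^{(j)})(y,\cdot)\|_{L^2(\sigma_x)}\le\|p-p^{(j)}\|+\eta.
$$

**(R2)** For all $1\le j\le J$, $q\in\mathcal L_j$, $t\in n^{-1}\mathbb Z\cap[0,1]$, and every empirical measure $\mu$ of $\lceil\kappa2^j\log n\rceil$ points of $\mathcal G^2$,
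$$
\sigma(F^{p,q}_\mu>t)\le2\sigma_x(F^{p,q}_\mu>t)+\kappa^2\,\frac{2^j\log^2n}n.
$$

**Lemma 3.** *(i) Let $p\in\mathcal P_s(M)$, and let $p^\circ$ be a closest element of $\mathcal L_J$. Then*
$$
\mathbb E\big[\|p-p^\circ\|^2+\operatorname{pen}(p^\circ)\big]\le C\psi_n(s).
$$
*If $s\ge1/2$, then $\|p-p^\circ\|^2\le C/n$ and $\operatorname{pen}(p^\circ)\le C\log n/n$ for every value of $\tilde A$.*

*(ii) For every value of $\tilde A$ and every $q\in\mathcal L_J$, the sample $X$ is regular for $q$ with probability at least $1-1/n$.*

The proof is in Appendix A.2.

### 3.3 Stability of the Kernel Spectrum

Write $T_q(x)=n^{-1}(q(x_i,x_j)\mathbf 1_{i\ne j})_{i,j\le n}$. The next result is deterministic.

**Theorem 4.** *Let $p,q\in\mathcal L_J$. If $x$ is regular for $p$ and $x'$ is regular for $q$, then*
$$
\delta_2^2(\lambda(p),\lambda(q))\le C\log^{10}n\,\Big(\|T_p(x)-T_q(x')\|_F^2+\operatorname{pen}(p)+\operatorname{pen}(q)+\frac{\log n}n\Big).
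$$

The proof occupies Appendices A.3–A.6 and has three steps.

1. The matching $x_i\leftrightarrow x_i'$ is extended to most of the sphere, by applying Maurey's empirical method (Pisier, 1981) at every scale.
2. The extension is shown to preserve $\sigma$ approximately. This is a quantitative form of the argument by which Christensen (1970) proved the uniqueness of uniformly distributed measures.
3. The remaining change of measure is shown to move the spectrum very little. This step uses pointwise gradients in the sense of Hajłasz (1996).

### 3.4 Adaptive Estimation of the Spectrum

Let $(\widehat p,\widehat x)$ minimise
$$
\|A/n-T_q(\bar x)\|_F^2+\operatorname{pen}(q)
$$
over all $q\in\mathcal L_J$ and all $x$ regular for $q$. Only finitely many pairs $(q,\bar x)$ occur. Let $\widehat T$ be the minimising matrix $T_q(\bar x)$. The fit provides two spectra, $\widehat\lambda_1=\lambda(\widehat T)$ and $\widehat\lambda_2=\lambda(\widehat p)$. With $t_n=\log^6n/\sqrt n$, our estimator is
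$$
\widehat\lambda=\begin{cases}\widehat\lambda_1&\text{if }\delta_2(\widehat\lambda_1,\widehat\lambda_2)\le t_n,\\ \widehat\lambda_2&\text{otherwise.}\end{cases}
$$
It depends on neither $s$ nor $M$.

**Theorem 5.** *For all $s>0$ and $M\ge1$,*
$$
\sup_{p\in\mathcal P_s(M)}\mathbb E\,\delta_2^2(\widehat\lambda,\lambda(p))\le C\,\psi_n(s)\log^{11}n.
$$
*If $s\ge m/2$, the supremum is at most $C\log n/n$.*

The proof is in Appendix A.7.

### 3.5 Lower Bounds

**Theorem 6.** *For all $s>0$ and $M\ge1$,*
$$
\text{(i)}\quad\mathcal R_n(s)\ge c\,\frac{\log n}n,\qquad\qquad\text{(ii)}\quad\mathcal R_n(s)\ge c\,\frac{n^{-4s/(2s+1)}}{\log^2n}.
$$

The proofs are in Appendices A.8 and A.9. Together with Theorem 5, this gives (2) and (3).

Part (i) shows that no finite smoothness allows the parametric rate. The reason is that a rapid oscillation of squared norm $c\log n/n$ cannot be detected at all. Similar entropy effects occur in block models with many communities (Banks, Moore, Neeman and Netrapalli, 2016) and in planted dense cycles (Mao, Wein and Zhang, 2024).

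Part (ii) is not a consequence of the usual regression bound, since $\delta_2$ ignores the labels of the eigenvalues. We use priors with matching moments, an idea of Lepski, Nemirovski and Spokoiny (1999) that Rigollet and Weed (2019) applied to a permutation-invariant loss.

## 4. Extension to Compact Symmetric Spaces of Rank One

Let $S$ be a compact symmetric space of rank one and real dimension $m\ge2$, with diameter normalised to $\pi$. Property (H1) holds on every compact homogeneous Riemannian manifold. The law of $\cos\gamma$ is a Beta law, and the zonal functions are Jacobi polynomials; see De Castro et al. (2017, Section 4). This gives (H2), with the following values of $b$.

| Space | Sphere | Real projective | Complex projective | Quaternionic projective | Octonionic plane |
|---|---|---|---|---|---|
| $b$ | $m-1$ | $0$ | $1$ | $3$ | $7$ |

The Jacobi parameters are $(m-2)/2$ and $(b-1)/2$. The addition formula and the bound $|Z_\ell|\le Z_\ell(1)$ hold for all zonal spherical functions, and the value of a Jacobi polynomial at $1$ gives $d_\ell=Z_\ell(1)^2\asymp(1+\ell)^{m-1}$. The bound $Z_\ell^2\omega\le C$ of Nevai et al. (1994) applies because both parameters are at least $-1/2$. So (H3) holds too. Since the proofs use only (H1)–(H3), we obtain the following.

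**Theorem 7.** *Corollary 2 and Theorems 4–6, and hence (2) and (3), hold on every compact symmetric space of rank one and dimension $m\ge2$.*

## Appendix A: Proofs

We write $\Lambda=\log n$. If $\bar\xi$ is the average of $k$ i.i.d. variables in $[0,1]$, then
$$
\mathbb P\Big(\big|\sqrt{\bar\xi}-\sqrt{\mathbb E\bar\xi}\big|\ge t\Big)\le2e^{-kt^2}.\tag{6}
$$
This follows from the relative entropy bound of Hoeffding (1963, Theorem 1), since the divergence between Bernoulli laws with means $a$ and $a'$ is at least $(\sqrt a-\sqrt{a'})^2$.

### A.1 Proofs of Theorem 1 and Corollary 2

Let $\Phi=(\phi_k(X_i)/\sqrt n)_{i\le n,k\le N}$, $\Delta=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ and $E=\Phi^\top\Phi-I$. Separating the diagonal from the other entries gives
$$
\mathbb E\|T_n-\Phi\Delta\Phi^\top\|_F^2\le\sum_{k>N}\lambda_k^2+\frac1n\int W_N(x,x)^2d\sigma(x).
$$
The matrix Chernoff inequality (Tropp, 2012) gives $\mathbb P(\|E\|_{\rm op}>1/2)\le2Ne^{-cn/\nu(N)}$. Since $N\le\nu(N)$, this is at most $1/n$ for small $c_0$. The loss never exceeds $4$, so we may work on the event $\|E\|_{\rm op}\le1/2$.

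Factor $\Phi=QU$, where $Q$ has orthonormal columns and $U$ is upper triangular with positive diagonal. Then $U^\top U=I+E$, and $\Phi\Delta\Phi^\top$ has the same nonzero spectrum as $U\Delta U^\top$. Moreover,
$$
\|U\Delta U^\top-\Delta\|_F\le(1+\|U\|_{\rm op})\|(U-I)\Delta\|_F\le3\|(U-I)\Delta\|_F.
$$
Fix $k$. Let $r=(U_{ik})_{i<k}$, and let $U_{k-1}$ be the leading block of $U$ of size $k-1$. We have $U_{k-1}^\top r=(E_{ik})_{i<k}$ and $U_{kk}^2=1+E_{kk}-|r|^2$. Therefore
$$
|r|^2\le2\sum_{i<k}E_{ik}^2\le\frac12,\qquad|U_{kk}-1|\le|E_{kk}|+|r|^2.
$$
So the $k$-th column of $U-I$ has squared norm at most $4\sum_{i\le k}E_{ik}^2$. Finally,
$$
\sum_{i\le k}\mathbb EE_{ik}^2\le\frac1n\int\phi_k^2\sum_{i\le k}\phi_i^2\,d\sigma\le\frac{\nu(k)}n.
$$
Theorem 1 follows from (4).

For Corollary 2, order the $Y_{\ell j}$ by degree. Take the largest $R$ such that $N=\sum_{\ell\le R}d_\ell\le c_0n/\Lambda$. Then $\nu(N)=N$ and $R^m\asymp n/\Lambda$. Since $2s\ge m$, the tail is at most $M^2R^{-m}\le C\Lambda/n$. An eigenfunction of degree $\ell$ has $\nu(k)\le C(1+\ell)^m$, so $\sum_{k\le N}\nu(k)\lambda_k^2\le C$. Lastly, by Cauchy–Schwarz,
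$$
W_N(x,x)^2=\Big(\sum_{\ell\le R}d_\ell p_\ell\Big)^2\le M^2\sum_{\ell\le R}d_\ell(1+\ell)^{-m}\le C\Lambda.\qquad\square
$$

### A.2 Proof of Lemma 3

(i) Let $j\ge1$ and $k=2^j$. In item (b), take $R=\lfloor k^{2/(2s+1)}\rfloor$ and, for the moment, the true positions $z_i=\tilde X_i$. Each coefficient is then unbiased for $\sqrt{d_\ell}\,p_\ell$. It is an average of pairwise independent terms with second moment at most $1$, so its variance is at most $\binom k2^{-1}$.

Rounding the positions changes the function by at most $Cn^{-2}$ in norm, and clipping can only bring it closer to $p$. Hence
$$
\mathbb E\operatorname{dist}(p,\mathcal L_j)^2\le C\big((R+1)k^{-2}+(R+1)^{-2s}+n^{-4}\big)\le Ck^{-4s/(2s+1)}.
$$
If $s\ge1/2$, item (a) gives the deterministic bound $\operatorname{dist}(p,\mathcal L_j)^2\le M^2/k+(k+1)/n^2\le C/k$. Both bounds are trivial for $j=0$.

The lists are nested, so $\operatorname{dist}(p^\circ,\mathcal L_j)\le2\operatorname{dist}(p,\mathcal L_j)$. Summing over $j$ with the weights $2^j/n$ proves (i).

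(ii) For (R1), apply (6) with $t=\eta/2$ to the at most $n^C$ conditions with $y,z\in\mathcal G$. Rounding extends them to all $y,z$.

For (R2), level $j$ involves at most $\exp(C\kappa2^j\Lambda^2)$ sets. By (6), each inequality fails with probability at most $2\exp(-\kappa^22^j\Lambda^2/2)$. A union bound concludes when $\kappa$ is large. $\square$

### A.3 Proof of Theorem 4

We need three lemmas. The first extends a bound from the sample to the whole space.

**Lemma 8.** *Let $p,q\in\mathcal L_J$, let $x$ be regular for $p$, and let $\Gamma\ge1$. Let $\mu$ be a probability measure on $S^2$ whose second marginal $\mu'$ satisfies*
$$
\|(q-q^{(j)})(y',\cdot)\|_{L^2(\mu')}\le\Gamma\big(\|q-q^{(j)}\|+\eta\big)\qquad\text{for all }y'\in S,\ j\le J.
$$
*Then $F=F^{p,q}_\mu$ satisfies*
$$
\int F^2d\sigma\le32\int F^2d\sigma_x+C\Gamma^2\Lambda^2\big(\operatorname{pen}(q)+\Lambda/n\big).
$$

For $q\in\mathcal L_J$ and $\tau\ge1/n$, define
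$$
\zeta_q=\int e^{-\rho_q(y,z)/\tau}d\sigma(z),\qquad K_\tau(y,z)=\zeta_q^{-1}e^{-\rho_q(y,z)/\tau}.
$$
By (H3), $\rho_q^2(y,z)=2\sum_\ell q_\ell^2\big(d_\ell-\sqrt{d_\ell}Z_\ell(y,z)\big)$ depends only on $\gamma(y,z)$. Thus $\zeta_q$ does not depend on $y$, the operators $K_\tau$ commute, and $K_\tau1=1$.

The kernel $e^{-|v-w|/\tau}$ is positive definite on any Hilbert space (Schoenberg, 1938), so $0\preceq K_\tau\preceq I$. By (5) and (H1),
$$
\zeta_q\ge n^{-C}.\tag{7}
$$
For $1/n\le\varepsilon\le1$, let $\mathcal T=\{2^{-i}:i\ge0,\ 2^{-i}\ge\varepsilon\}$. This set has at most $C\Lambda$ elements.

**Lemma 9.** *Let $p,q\in\mathcal L_J$, and let $a,b$ be continuous maps from $S$ into a Euclidean set of diameter at most $1$. Suppose that, for all $y,z$,*
$$
\big||a(y)-a(z)|-\rho_p(y,z)\big|\le\varepsilon,\qquad\big||b(y)-b(z)|-\rho_q(y,z)\big|\le\varepsilon.
$$
*Suppose also that $F(y)=\min_{y'}|a(y)-b(y')|$ and $F'(y')=\min_y|a(y)-b(y')|$ have norms at most $\varepsilon$ in $L^2(\sigma)$. Then there is a probability measure $\mu$ on $S^2$, with marginals $\sigma$ and $u\sigma$, such that*
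$$
\int|a(y)-b(y')|^2d\mu(y,y')\le C\Lambda^2\varepsilon^2
$$
*and*
$$
u\le C\Lambda,\qquad\|K_\tau(u-1)\|\le C\Lambda^{3/2}\varepsilon/\tau\quad\text{for all }\tau\in\mathcal T.\tag{8}
$$

**Lemma 10.** *Let $q\in\mathcal L_J$, let $u$ be a probability density satisfying (8), and let $\lambda(q;u)$ be the spectrum of the kernel $q$ on $L^2(u\sigma)$. Then $\delta_2(\lambda(q;u),\lambda(q))\le C\Lambda^4\varepsilon$.*

We now prove the theorem. For a large constant $C_1$, set
$$
\varepsilon^2=C_1\Lambda^2\big(\|T_p(x)-T_q(x')\|_F^2+\operatorname{pen}(p)+\operatorname{pen}(q)+\Lambda/n\big).
$$
We must show that $\delta_2(\lambda(p),\lambda(q))\le C\Lambda^4\varepsilon$, and we may assume that $\varepsilon\le1$. We omit the superscripts $p,q$.

Let $\mu_0$ be the empirical measure of the pairs $(x_i,x_i')$, and put
$$
a(y)=n^{-1/2}\big(p(y,x_i)\big)_{i\le n},\qquad b(y')=n^{-1/2}\big(q(y',x_i')\big)_{i\le n}.
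$$
Then $D_{\mu_0}(y,y')=|a(y)-b(y')|$, and
$$
\int D_{\mu_0}^2d\mu_0\le\|T_p(x)-T_q(x')\|_F^2+1/n.
$$
By (R1), Lemma 8 applies to $\mu_0$ with $\Gamma=1$. It also applies with the roles of $(p,x)$ and $(q,x')$ exchanged. This gives $\|F\|\le\varepsilon$ and $\|F'\|\le\varepsilon$. The other hypothesis of Lemma 9 is (R1), since $\eta\le\varepsilon$. Let $\mu$ and $u$ be given by that lemma.

Next, put $\mu_1=(\mu_0+\mu)/2$. By symmetry of the kernels and Fubini's theorem,
$$
\int F_{\mu_1}^2d\sigma_x\le\int D_{\mu_1}^2d\mu_0=\int D_{\mu_0}^2d\mu_1\le C\Lambda^2\varepsilon^2.
$$
Since $u\le C\Lambda$, Lemma 8 applies to $\mu_1$ with $\Gamma=C\sqrt\Lambda$. It yields $\|F_{\mu_1}\|\le C\Lambda\varepsilon$.

Fix $(y,y')$, and let $y''$ attain the minimum defining $F_{\mu_1}(y)$. Both $D_\mu(y,y'')$ and $D_{\mu_0}(y,y'')$ are at most $\sqrt2F_{\mu_1}(y)$. Hence
$$
D_\mu(y,y')\le\sqrt2F_{\mu_1}(y)+C\sqrt\Lambda\,\rho_q(y',y''),
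$$
$$
\rho_q(y',y'')\le|b(y')-b(y'')|+\varepsilon\le D_{\mu_0}(y,y')+\sqrt2F_{\mu_1}(y)+\varepsilon.
$$
Squaring and integrating against $\mu$ gives
$$
\iint\big(p(y,z)-q(y',z')\big)^2d\mu(y,y')\,d\mu(z,z')\le C\Lambda^3\varepsilon^2.
$$
On $L^2(\mu)$, the kernels $p(y,z)$ and $q(y',z')$ have spectra $\lambda(p)$ and $\lambda(q;u)$, up to zeros. By (4), $\delta_2(\lambda(p),\lambda(q;u))\le C\Lambda^{3/2}\varepsilon$. Lemma 10 completes the proof. $\square$

### A.4 Proof of Lemma 8

Put $\tau_j=\Gamma(\|q-q^{(j)}\|+\eta)+2^{1-j/2}$. This sequence decreases, with $\tau_0\ge2$, $\tau_J\ge1/n$ and $\tau_J^2\le C\Gamma^2\Lambda/n$.

Fix $j\ge1$, and draw $\lceil\kappa2^j\Lambda\rceil$ independent points from $\mu$. By (6), with positive probability, replacing $\mu$ by their empirical measure changes $D^{p,q^{(j)}}_\mu$ by at most $2^{-j/2}$ on all of $\mathcal G^2$. Round such a sample to the grid, call its empirical measure $\mu_j$, and put $F_j=F^{p,q^{(j)}}_{\mu_j}$.

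The rounding errors total at most $Cn^{-2}\le2^{-j/2}$. With the hypothesis on $\mu'$, this shows that $|F-F_j|\le\tau_j$ everywhere.

For $4\tau_j\le t\le1$, choose $t'\in n^{-1}\mathbb Z\cap[t-2\tau_j,t-\tau_j]$. Then
$$
\{F>t\}\subset\{F_j>t'\}\subset\{F>t/4\},
$$
and (R2) gives
$$
\sigma(F>t)\le2\sigma_x(F>t/4)+\kappa^22^j\Lambda^2/n.
$$
Use this bound for $t\in[4\tau_j,4\tau_{j-1}]$ in the formula $\int F^2d\sigma=\int_0^12t\,\sigma(F>t)\,dt$. We obtain
$$
\int F^2d\sigma\le16\tau_J^2+32\int F^2d\sigma_x+\frac{C\Lambda^2}n\sum_{j=1}^J2^j\tau_{j-1}^2.
$$
The last sum is at most $C\Gamma^2(n\operatorname{pen}(q)+\Lambda)$. $\square$

### A.5 Proof of Lemma 9

*Step 1: a kernel between the two copies of $S$.* Fix $\tau\in\mathcal T$, and let $k(y,y')=e^{-|a(y)-b(y')|/\tau}$, viewed as an operator on $L^2(\sigma)$.

If $y^*$ attains $F(y)$, then $|a(y)-b(y')|$ and $\rho_q(y^*,y')$ differ by at most $F(y)+\varepsilon$. This and the symmetric statement give
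$$
\Big|\log\frac{k1}{\zeta_q}\Big|\le\frac{F+\varepsilon}\tau,\qquad\Big|\log\frac{k^*1}{\zeta_p}\Big|\le\frac{F'+\varepsilon}\tau.
$$
For $f\in L^2(\sigma)$, we have
$$
\iint f(y)f(z)e^{-|a(y)-a(z)|/\tau}d\sigma\,d\sigma\le e^{\varepsilon/\tau}\iint|f(y)f(z)|e^{-\rho_p(y,z)/\tau}d\sigma\,d\sigma\le e^{\varepsilon/\tau}\zeta_p\|f\|^2,
$$
and likewise for $b$ and $q$. The Cauchy–Schwarz inequality for the positive definite kernel $e^{-|v-w|/\tau}$ therefore gives $\|k\|_{\rm op}\le e^{\varepsilon/\tau}\sqrt{\zeta_p\zeta_q}$.

On the other hand, Jensen's inequality gives $\langle1,k1\rangle\ge e^{-2\varepsilon/\tau}\max(\zeta_p,\zeta_q)$. It follows that $|\log(\zeta_p/\zeta_q)|\le6\varepsilon/\tau$. So $Q_\tau=k/\zeta_q$ satisfies
$$
\|Q_\tau\|_{\rm op}\le e^4,\qquad|\log Q_\tau1|\le\frac{F+\varepsilon}\tau,\qquad|\log Q_\tau^*1|\le\frac{F'+7\varepsilon}\tau.\tag{9}
$$

*Step 2: the coupling.* Let $B_\tau=\{F'>\tau\}$. Call $y$ *good at scale* $\tau$ if $F(y)\le\tau$ and $Q_\tau\mathbf 1_{B_\tau}(y)\le e^{-2}/2$. For such a point, (9) gives $Q_\tau\mathbf 1_{B_\tau^c}(y)\ge e^{-2}/2$. Chebyshev's inequality and the operator bound in (9) give
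$$
\sigma(y\text{ is not good at scale }\tau)\le\sigma(F>\tau)+C\sigma(F'>\tau).
$$
Every point is good at scale $1$. Let $\tau(y)$ be the smallest scale in $\mathcal T$ at which $y$ is good. Then
$$
\int\tau(y)^2d\sigma\le4\varepsilon^2+C\sum_{\tau\in\mathcal T}\tau^2\big(\sigma(F>\tau)+\sigma(F'>\tau)\big)\le C\varepsilon^2.
$$
Define $\mu$ as follows. Draw $y$ from $\sigma$, and then draw $y'$ with density proportional to $Q_{\tau(y)}(y,y')\mathbf 1\{y'\notin B_{\tau(y)}\}$. By (9), the density of $y'$ satisfies
$$
u\le2e^2\sum_{\tau\in\mathcal T}\mathbf 1_{B_\tau^c}\,Q_\tau^*1\le C\Lambda.
$$
By (7), given $y$, the event $|a(y)-b(y')|>C\Lambda\tau(y)$ has probability at most $n^{-2}$ if $C$ is large. All distances are at most $1$, so $\int|a(y)-b(y')|^2d\mu\le C\Lambda^2\varepsilon^2$.

*Step 3: the smoothed marginal.* Fix $\tau\in\mathcal T$, and put $w(y,y')=(|a(y)-b(y')|+\varepsilon)/\tau$. By Step 2, $\|w\|_{L^2(\mu)}\le C\Lambda\varepsilon/\tau$. For every $z'$, the exponents of $K_\tau(y',z')$ and $Q_\tau(y,z')$ differ by at most $w(y,y')$. Hence
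$$
|K_\tau(y',z')-Q_\tau(y,z')|\le w(y,y')\big(K_\tau(y',z')+Q_\tau(y,z')\big).
$$
Let $w_1$ and $w_2$ be the conditional means of $w$ under $\mu$, given $y$ and given $y'$ respectively. Integrating against $\mu$ gives $|K_\tau u-Q_\tau^*1|\le K_\tau(uw_2)+Q_\tau^*w_1$. Consequently,
$$
\|K_\tau u-Q_\tau^*1\|\le\big(\|u\|_\infty^{1/2}+e^4\big)\|w\|_{L^2(\mu)}\le C\Lambda^{3/2}\varepsilon/\tau.
$$
Outside $B_\tau$, (9) gives $|Q_\tau^*1-1|\le C(F'+\varepsilon)/\tau$. On $B_\tau$, which has measure at most $\varepsilon^2/\tau^2$, we use $|K_\tau u-1|\le C\Lambda$. These three bounds prove (8). $\square$

### A.6 Proof of Lemma 10

*Step 1: a dual bound on $u-1$.* Suppose that $f$ and $g\ge0$ are continuous and satisfy
$$
|f(y)-f(z)|\le\rho_q(y,z)\big(g(y)+g(z)\big)\qquad\text{for all }y,z.\tag{10}
$$
We claim that
$$
|\langle u-1,f\rangle|\le C\Lambda^{7/2}\varepsilon\|g\|.\tag{11}
$$
Splitting the integral at $\rho_q=C\Lambda\tau$ and using (7), we get $\int K_\tau(y,z)\rho_q(y,z)\,d\sigma(z)\le C\Lambda\tau$. Schur's test and (10) then give
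$$
\|(I-K_\tau)f\|\le C\Lambda\tau\|g\|.
$$
Write $\mathcal T=\{2^{-i}:0\le i\le i_0\}$. Define $f_0=f-\int f\,d\sigma$ and $f_{i+1}=(I-K_{2^{-i}})f_i$. The operators $I-K_\tau$ are commuting contractions that kill constants, and $\|f_0\|\le2\|g\|$. Hence $\|f_i\|\le C\Lambda2^{-i}\|g\|$ for $0\le i\le i_0+1$. Now
$$
\langle u-1,f\rangle=\sum_{i=0}^{i_0}\langle K_{2^{-i}}(u-1),f_i\rangle+\langle u-1,f_{i_0+1}\rangle.
$$
By (8), each of these at most $C\Lambda$ terms is bounded by $C\Lambda^{5/2}\varepsilon\|g\|$. This proves (11).

*Step 2: moving the measure.* Let $q_R$ be the projection of $q$ onto degrees at most $R$. Then $\rho_{q_R}\le\rho_q$. Since $u$ is bounded, (4) shows that it suffices to prove the conclusion for $q_R$, uniformly in $R$.

Write $q_R(y,z)=Y(y)^\top\Delta Y(z)$, where $Y$ lists the $Y_{\ell j}$ with $\ell\le R$ and $\Delta$ is diagonal. Put
$$
\sigma_t=(1-t+tu)\sigma,\qquad G_t=\int YY^\top d\sigma_t\succeq(1-t)I.
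$$
Up to zeros, the spectrum of $q_R$ on $L^2(\sigma_t)$ is that of $G_t^{1/2}\Delta G_t^{1/2}$. This symmetric matrix is continuous on $[0,1]$ and analytic on $(0,1)$. By Rellich's theorem (Kato, 1966, Chapter II, §6), it has analytic eigenvalues $\lambda_i(t)$ and analytic orthonormal eigenvectors $v_i(t)$ on $(0,1)$.

Set $w_i=G_t^{-1/2}v_i$ and $e_i=w_i^\top Y$. The functions $e_i$ are orthonormal in $L^2(\sigma_t)$, and $q_R=\sum_i\lambda_i\,e_i\otimes e_i$. Differentiate the identity $\Delta G_tw_i=\lambda_iw_i$ and multiply on the left by $w_i^\top G_t$. This gives
$$
\lambda_i'=\lambda_i\,w_i^\top G_t'w_i=\lambda_i\langle u-1,e_i^2\rangle.
$$
For a unit vector $(c_i)$, put $f=\sum_ic_i\lambda_ie_i^2$ and $g_0=(\sum_ic_i^2e_i^2)^{1/2}$. By Cauchy–Schwarz,
$$
|f(y)-f(z)|\le\Big(\sum_i\lambda_i^2\big(e_i(y)-e_i(z)\big)^2\Big)^{1/2}\big(g_0(y)+g_0(z)\big).
$$
The first factor equals $\|q_R(y,\cdot)-q_R(z,\cdot)\|_{L^2(\sigma_t)}$, which is at most $C\sqrt\Lambda\,\rho_q(y,z)$. So (10) holds with $g=C\sqrt\Lambda\,g_0$. Also $\|g_0\|^2\le(1-t)^{-1}$, because $\int g_0^2\,d\sigma_t=1$.

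Applying (11) and maximising over $(c_i)$, we obtain
$$
\Big(\sum_i\lambda_i'(t)^2\Big)^{1/2}\le C\Lambda^4\varepsilon\,(1-t)^{-1/2}.
$$
Integration over $(0,1)$ concludes. $\square$

### A.7 Proof of Theorem 5

Let $p^\circ$ be as in Lemma 3, and put $T^\circ=T_{p^\circ}(\bar X)$. There are at most $e^{Cn\Lambda}$ candidate matrices $T$.

Condition on $\tilde A$ and $X$. For a symmetric matrix $U$ with $\|U\|_F=1$, Hoeffding's inequality gives $\mathbb P(\langle A/n-T_n,U\rangle>t)\le e^{-n^2t^2}$. With Lemma 3(ii), this provides an event $\Omega$ of probability at least $1-2/n$ on which $X$ is regular for $p^\circ$ and all candidates satisfy
$$
\langle A/n-T_n,T-T^\circ\rangle\le C\sqrt{\Lambda/n}\,\|T-T^\circ\|_F.
$$
All losses are at most $4$, so events of probability $O(1/n)$ can be ignored. Put
$$
V=\|T_n-T_{p^\circ}(X)\|_F^2+\|p-p^\circ\|^2+\operatorname{pen}(p^\circ)+\Lambda/n.
$$
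Since $p^\circ$ is independent of $X$, Lemma 3(i) gives $\mathbb EV\le C\psi_n(s)$.

On $\Omega$, the pair $(p^\circ,X)$ is admissible. Therefore
$$
\|\widehat T-T^\circ\|_F^2+\operatorname{pen}(\widehat p)\le2\langle A/n-T^\circ,\widehat T-T^\circ\rangle+\operatorname{pen}(p^\circ)\le C\sqrt V\,\|\widehat T-T^\circ\|_F+V.
$$
The left side is thus at most $CV$. Apply (4), and apply Theorem 4 to $(p^\circ,X)$ and $(\widehat p,\widehat x)$; the rounding errors are $O(n^{-2})$. On $\Omega$ we get
$$
\delta_2^2(\widehat\lambda_1,\lambda(p))\le CV+2\delta_2^2(\lambda(T_n),\lambda(p)),\qquad\delta_2^2(\widehat\lambda_2,\lambda(p))\le C\Lambda^{10}V.\tag{12}
$$
By construction, $\delta_2^2(\widehat\lambda,\widehat\lambda_2)\le t_n^2\le\Lambda^{11}\psi_n(s)$. The first claim follows.

Now let $s\ge m/2$, so that $s\ge1$ and $\psi_n(s)\le2\Lambda/n$. By (12) and Corollary 2, $\widehat\lambda_1$ has risk at most $C\Lambda/n$.

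Given $\tilde A$, the first term of $V$ has mean at most $C/n$ and variance at most $C/n^3$, by Lemma 3(i) and pairwise independence. Hence $V\le C\Lambda/n$ with probability $1-O(1/n)$. By (12), we then have $\delta_2(\widehat\lambda_2,\lambda(p))\le t_n/2$ with probability $1-O(1/n)$.

On that event, either $\widehat\lambda=\widehat\lambda_1$, or
$$
\delta_2(\widehat\lambda,\lambda(p))\le t_n/2\le\delta_2(\widehat\lambda_1,\lambda(p)).
$$
In both cases the loss of $\widehat\lambda$ is at most that of $\widehat\lambda_1$. $\square$

### A.8 Proof of Theorem 6(i)

*Step 1: two envelopes.* Let $a=\min\{1/(4s),1/(8m)\}$, $\alpha=a/5$ and $L=\lfloor n^a\rfloor$. Define a polynomial $h$ of degree $L$ by
$$
h(\cos\theta)=\frac12\Big(\cos L\theta-\int_0^\pi\cos(L\theta')\,\omega(\theta')\,d\theta'\Big).
$$
Then $|h|\le1$, $h_0=0$ and $\|h\|^2\to1/8$.

For $\ell\ge\sqrt L$, we have $|h_\ell|\le d_\ell^{-1/2}\le CL^{-1/4}$, because $m\ge2$. For $1\le\ell<\sqrt L$, integration by parts and Bernstein's inequality give
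$$
|h_\ell|=\frac12\Big|\int_0^\pi\cos(L\theta)\frac{Z_\ell(\cos\theta)}{\sqrt{d_\ell}}\omega(\theta)\,d\theta\Big|\le\frac{C\ell}L.
$$
So the integral operator of $h$ has norm at most $n^{-\alpha}$.

Let $\beta=\alpha\Lambda/(4n)$, and consider the envelopes $1/2$ and $(1+\sqrt\beta\,h)/2$. Both lie in $\mathcal P_s(M)$, since $\beta L^{2s}\to0$. The squared $\delta_2$ distance between their spectra is $\beta\|h\|^2/4\asymp\Lambda/n$. By Le Cam's two-point argument, it suffices to show that the $\chi^2$ divergence between the two graph laws tends to $0$.

Let $U_i=(X_i,X_i')$ be i.i.d. with law $\sigma\otimes\sigma$, and put $H(U_i,U_j)=h(X_i,X_j)h(X_i',X_j')$. The second moment of the likelihood ratio is
$$
\Psi(\beta)=\mathbb E\prod_{i<j}\big(1+\beta H(U_i,U_j)\big)=\sum_G\beta^{|G|}t(G)^2,\qquad t(G)=\mathbb E\prod_{ij\in G}h(X_i,X_j),
$$
where $G$ runs over all sets of edges on $\{1,\dots,n\}$. The empty set contributes $1$. We split the other terms at $k_0=n^{1-\alpha/2}$ edges.

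*Step 2: at most $k_0$ edges.* Let $G$ have $k$ edges, $1\le k\le k_0$, and $v$ non-isolated vertices. If one of these vertices has degree $1$, then $t(G)=0$.

Otherwise $w=k-v\ge0$, and the vertices of degree at least $3$ have total degree at most $6w$. So at least $k-6w$ edges join two vertices of degree $2$. Among these edges, greedy selection finds an induced matching of size $r\ge(k-6w)/5$, since each choice excludes at most five of them, itself included.

Condition on all positions outside this matching. The expectation then factors over the $r$ matching edges. Each factor has the form $\iint f(y)h(y,z)g(z)\,d\sigma\,d\sigma$ with $|f|,|g|\le1$. Hence
$$
t(G)^2\le n^{-2\alpha r}\le n^{-\alpha(k-6w)/20}.
$$
The number of graphs with given $k$ and $w$ is at most
$$
\Big(\frac{en}v\Big)^v\Big(\frac{ev^2}k\Big)^k\le e^{2k}n^k\Big(\frac{k_0}n\Big)^w.
$$
The total contribution is therefore at most
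$$
\sum_{k\ge1}\sum_{w\ge0}\big(e^2n^{1-\alpha/20}\beta\big)^kn^{-\alpha w/5}=o(1).\tag{13}
$$

*Step 3: more than $k_0$ edges.* The coefficients of $\Psi$ are nonnegative, so these terms total at most $2^{-k_0}\Psi(2\beta)$. It suffices to prove that $\log\Psi(2\beta)=o(k_0)$.

Partition $S^2$ into at most $C\sqrt n$ products of cells of diameter at most $n^{-1/(4m)}$. Let $f$ be the histogram density of $U_1,\dots,U_n$ with respect to $\sigma\otimes\sigma$. Since $Ln^{-1/(4m)}\le n^{-\alpha}$,
$$
\frac1{n^2}\sum_{i\ne j}H(U_i,U_j)\le\langle f,Hf\rangle+Cn^{-\alpha}.
$$
The operator $H$ has norm at most $n^{-2\alpha}$, its kernel is bounded by $1$, and $\|f\mathbf 1_{f\le n^\alpha}\|^2\le n^\alpha$. Hence
$$
\langle f,Hf\rangle\le n^{-\alpha}+2\int_{f>n^\alpha}f\le n^{-\alpha}+\frac{2\operatorname{Ent}(f)}{\alpha\Lambda-1},
$$
where $\operatorname{Ent}(f)=\int(f\log f-f+1)$.

There are at most $e^{C\sqrt n\Lambda}$ possible histograms, and each has probability at most $e^{-n\operatorname{Ent}(f)}$. Since $2\beta n\le\alpha\Lambda-1$, we conclude that
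$$
\log\Psi(2\beta)\le\log\mathbb E\exp\Big(\beta\sum_{i\ne j}H(U_i,U_j)\Big)\le C\Lambda\big(\sqrt n+n^{1-\alpha}\big)=o(k_0).\qquad\square
$$

### A.9 Proof of Theorem 6(ii)

Let $L=\lfloor n^{2/(2s+1)}\rfloor$, and let $k$ be the smallest even integer with $2^k\ge n^3$. To keep the envelopes bounded near the poles, we use the cutoff
$$
\chi(t)=(1-t^{2K})^m,\qquad K=k^5.
$$
We have $1-\cos^{2K}\theta\le\min(1,K\sin^2\theta)$ and $\omega(\theta)\ge c\sin^{m-1}\theta$. Hence, with $B=CK^{(m-1)/2}$,
$$
\chi(\cos\theta)^2\le B\,\omega(\theta),\qquad\int_0^\pi\big(1-\chi(\cos\theta)\big)\,d\theta\le CK^{-1/2}.\tag{14}
$$
Note that $B$ is at most a power of $\Lambda$, whereas $n^2/L\ge n^{4s/(2s+1)}$.

**Lemma 11.** *With probability $1-o(1)$, every polynomial $h$ of degree at most $2L$ satisfies*
$$
\sum_{i<j}(\chi h)^2(X_i,X_j)\le Cn^2\|h\|^2.
$$

This is proved in Appendix A.10.

*Step 1: two priors.* Let $\pi_0$ and $\pi_1$ be the laws of $\operatorname{Bin}(k,1/2)-k/2$ conditioned to be even and odd, respectively. Both are symmetric about $0$. Under prior $i$, let $(\xi_\ell)_{L<\ell\le2L}$ be i.i.d. with law $\pi_i$. Put $d_*=\max_{L<\ell\le2L}d_\ell$. For a small constant $c_1$, define
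$$
\vartheta^2=\frac{c_1}{d_*n^2k^2},\qquad h_\xi=\vartheta\sum_{L<\ell\le2L}\sqrt{d_\ell}\,\xi_\ell Z_\ell,\qquad p_\xi=\frac12+\chi h_\xi,
$$
and
$$
r^2=\vartheta^2\sum_{L<\ell\le2L}d_\ell\asymp\frac L{n^2k^2}\asymp\frac{n^{-4s/(2s+1)}}{\Lambda^2}.
$$
The polynomial $\chi h_\xi$ has degree at most $3L$ and squared norm at most $c_1L/n^2$. So $p_\xi$ satisfies the Sobolev constraint when $c_1$ is small.

By (H3) and (14), each value of $\chi h_\xi$ is a sum of $L$ independent centred terms bounded by $C\sqrt B/n$. By Bernstein's inequality, $\|\chi h_\xi\|_\infty$ is at most twice the maximum over a grid of $CL$ angles. Hoeffding's inequality therefore gives
$$
\mathbb P\big(\|\chi h_\xi\|_\infty>1/4\big)\le CL\,e^{-cn^2/(LB)}=o(1).
$$
Also, (H3) and (14) give $\mathbb E\|(1-\chi)h_\xi\|^2\le Cr^2k^2K^{-1/2}=o(r^2)$.

Call $\xi$ *admissible* if $\|\chi h_\xi\|_\infty\le1/4$ and $\|(1-\chi)h_\xi\|\le r/10$. Under both priors, this event has probability $1-o(1)$. On it, $p_\xi\in\mathcal P_s(M)$.

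*Step 2: separation.* Under prior $0$, every eigenvalue of $1/2+h_\xi$, apart from the single eigenvalue $1/2$, is an even multiple of $\vartheta$. Under prior $1$, there are $r^2/\vartheta^2$ eigenvalues that are odd multiples of $\vartheta$. Every matching between two such spectra therefore has squared cost at least $r^2-\vartheta^2\ge r^2/4$.

By (4), admissible draws $\xi$ and $\xi'$ from different priors satisfy
$$
\delta_2(\lambda(p_\xi),\lambda(p_{\xi'}))\ge3r/10.
$$

*Step 3: indistinguishability.* Condition on positions $X$ for which Lemma 11 holds. Put $\varsigma=20\sqrt\Lambda$, and consider the Gaussian observations
$$
y_{ij}=\varsigma\,(\chi h_\xi)(X_i,X_j)+g_{ij},\qquad i<j,
$$
where the $g_{ij}$ are independent standard normal variables.

Given these observations, draw each edge independently with probability $1/2+y_{ij}/\varsigma$, clipped to $[0,1]$. For admissible $\xi$, the resulting edge probability differs from $p_\xi(X_i,X_j)$ by at most $e^{-\varsigma^2/32}\le n^{-12}$. So the graph can be simulated from $y$ with total variation error $o(1)$.

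Write $y=\mathsf V\xi+g$. For small $c_1$, Lemma 11 gives
$$
\|\mathsf V\|_{\rm op}^2\le C\varsigma^2n^2\vartheta^2d_*\le1/k.
$$
Put $\delta=k^{-1/2}$. In turn, $y$ can be simulated from $\delta\xi+g'$, where $g'$ is standard normal in $\mathbb R^L$: multiply by $\mathsf V/\delta$ and add independent Gaussian noise with covariance $I-\mathsf V\mathsf V^\top/\delta^2$.

The coordinates of $\delta\xi+g'$ are independent. Let $\varphi$ be the standard normal density. Up to sign, the two densities of one coordinate differ by
$$
2^{1-k}\sum_{j=0}^k(-1)^j\binom kj\varphi\big(\,\cdot-\delta(j-k/2)\big).
$$
This is a finite difference of order $k$. Its $L^1$ norm is at most
$$
2^{1-k}\delta^k\|\varphi^{(k)}\|_1\le2^{1-k}\delta^k\sqrt{k!}\le2n^{-3}.
$$
There are $L\le n^2$ coordinates. So the two mixtures of graph laws, with the priors conditioned on admissibility, are at total variation distance $o(1)$.

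By Step 2, an estimator with error less than $3r/20$ identifies the prior. Hence $\mathcal R_n(s)\ge cr^2$. $\square$

### A.10 Proof of Lemma 11

Divide $[0,\pi]$ into $L$ equal intervals. For one such interval $I$, put $w_I(\theta)=\mathbf 1_I(\theta)\chi(\cos\theta)^2/\omega(\theta)$. By (14), $0\le w_I\le B$. Moreover, $\bar w=\mathbb E\,w_I(\gamma(X_1,X_2))\le\pi/L$.

Let $N_j=\sum_{i<j}w_I(\gamma(X_i,X_j))$. We use the inequality $e^v\le1+2v$ on $[0,1]$ twice.

First, the terms of $N_j$ are independent given $X_j$, so $\mathbb Ee^{N_j/B}\le e^{2n\bar w/B}$. Thus $N_j\le B':=2n\bar w+4B\Lambda$ with probability at least $1-n^{-4}$.

Second, homogeneity gives $\mathbb E[N_j\mid X_1,\dots,X_{j-1}]\le n\bar w$. Conditioning successively, we obtain
$$
\mathbb E\exp\Big(\sum_j\min(N_j,B')/B'\Big)\le e^{2n^2\bar w/B'}.
$$
A union bound over $I$ and $j$ now shows that, with probability $1-O(1/n)$, every interval satisfies
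$$
\sum_{i<j}w_I(\gamma(X_i,X_j))\le2n^2\bar w+4B'\Lambda\le Cn^2/L.
$$

Let $P(\theta)=h(\cos\theta)^2\omega(\theta)$. By (H2), this is a trigonometric polynomial in $\theta/2$ of degree at most $CL$, and $|P|$ is even and $2\pi$-periodic. Bernstein's inequality in $L^1$ gives $\int_0^\pi|P'|\le CL\int_0^\pi P=CL\|h\|^2$. Hence
$$
\sum_I\sup_IP\le\frac L\pi\int_0^\pi P+\int_0^\pi|P'|\le CL\|h\|^2.
$$
Since $(\chi h)^2=\sum_Iw_IP$, the last two displays prove the lemma. $\square$

## Appendix B: Computational Remarks

The estimator of Section 3.4 searches over $e^{O(n\log n)}$ candidates. The proof in Appendix A.8 suggests that a large cost is unavoidable.

The sum of the terms of $\Psi(\beta)$ with at most $k_0$ edges is the squared norm of the projection of the likelihood ratio onto polynomials of degree at most $k_0$ in the edges. The bound (13) remains $o(1)$ for the larger value $\beta=n^{-1+\alpha/40}$, and both envelopes remain in $\mathcal P_s(M)$. Thus polynomials of degree at most $n^{1-\alpha/2}$ fail to separate two envelopes whose spectra are at squared distance of order $n^{-1+\alpha/40}$.

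Under the low-degree heuristic (Kunisky, Wein and Bandeira, 2022), no polynomial-time estimator would then reach the minimax exponent when $s\ge1/2$. This is evidence of computational hardness, not a proof of it.
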